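# Asymptotically exact theory of soliplasmon resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the equations governing the resonant interaction of a spatial soliton and a surface plasmon polariton (SPP) from the vector nonlinear Maxwell's equations, with a proof of their validity. The only small parameter is $\eta=e^{-2\kappa a_0/3}$, where $a_0$ is the launch distance and $\kappa$ is the decay rate of the resonant tails. We prove that a soliplasmon *ansatz* approximates exact Maxwell fields over distances of order $1/\eta$, with relative error $\eta$ up to logarithms, if and only if its parameters obey an explicit resonator model. The model corrects the existing variational theory: the soliton position evolves at leading order, and the plasmon always acts back on the soliton. For a class of metal/Kerr structures we solve it in closed form. This gives the power left in the plasmon, the deflection of the soliton, and a sharp threshold for breathing soliplasmons.

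## I. Introduction

Bliokh, Bliokh and Ferrando proposed that a soliton travelling along a metal can exchange power resonantly with an SPP [1]. Milián *et al.* studied the resulting *soliplasmons* numerically and gave a two-oscillator model without free parameters [2]. Ferrando, Milián and Skryabin derived such a model for metal/dielectric/Kerr (MDK) and metal/Kerr (MK) structures [3]. Models of this type have also been used to describe Josephson-like dynamics [4] and amplification [5]. The derivation in Ref. [3] treats the soliton as scalar, the plasmon as quasi-transverse and the soliton position as fixed, and it gives no error estimate. Yet the simulations of Ref. [2] show curved soliton trajectories.

For Maxwell's equations, stationary solutions are much better understood. They include the vector soliton [6], plasmon-solitons in multilayers [7] and rigorously constructed nonlinear SPPs [8]. Moving solitons have mostly been treated within the scalar nonlinear Schrödinger (NLS) equation. There, tail interactions lead to Toda-type equations [9–11], and rigorous results exist for a repulsive point defect [12]. The closest antecedent of our model is the formal collective-coordinate system of Goodman, Holmes and Weinstein, which couples a moving NLS soliton to a defect mode [13]. To our knowledge, no reduced soliplasmon model has been justified from Maxwell's equations.

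Here we give such a justification, for any planar linear stack and without scalar, quasi-transverse or paraxial approximations. Section II introduces the equations and the resonant *ansatz*. Sections III and IV treat the soliton and the nonlinear plasmon separately. Section V couples them and proves that the resulting model is necessary and sufficient. Section VI is devoted to MDK and MK structures. The range of validity is discussed in the conclusions.

## II. Resonant *ansatz* for nonlinear Maxwell's equations

We consider monochromatic TM fields that depend on $x$ and $z$. Lengths are measured in units of $1/k_0$, and $h$ denotes $H_y$ times the vacuum impedance. The Kerr medium fills $x>0$, where

$$\mathbf D=\varepsilon_K\mathbf E+\chi|\mathbf E|^2\mathbf E+\bar\chi(\mathbf E\cdot\mathbf E)\mathbf E^*,\qquad \varepsilon_K>0,\quad 0\le\bar\chi\le\chi,\quad \gamma\equiv\chi+\bar\chi>0. \tag{1}$$

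The region $x<0$ consists of finitely many homogeneous linear layers, the last being a substrate with $\varepsilon_m\le\varepsilon_K$. We write the linear permittivity as $\varepsilon(x)+\eta\varepsilon_1(x)$, with $\varepsilon$ real and nonzero. The complex function $\varepsilon_1$ describes loss and detuning in the stack and vanishes for $x>0$.

Equation (1) reads $\mathbf D=\partial U/\partial\mathbf E^*$, with

$$U=\varepsilon_K|\mathbf E|^2+\tfrac12\chi|\mathbf E|^4+\tfrac12\bar\chi|\mathbf E\cdot\mathbf E|^2 .$$

The part of $U(\mathbf E+\boldsymbol\delta)$ quadratic in $\boldsymbol\delta$ is at least $[\varepsilon_K+(\chi-\bar\chi)|\mathbf E|^2]|\boldsymbol\delta|^2$. Thus Eq. (1) has a global real-analytic inverse $\mathbf E=\mathbf G(\mathbf D)=\partial W/\partial\mathbf D^*$, where $W=2\,\mathrm{Re}(\mathbf E^*\cdot\mathbf D)-U$ is strictly convex. For weak fields,

$$\mathbf G(\mathbf p)=\mathbf p/\varepsilon_K+\mathbf G_3(\mathbf p)+O(|\mathbf p|^5),\qquad \mathbf G_3=-\varepsilon_K^{-4}\left[\chi|\mathbf p|^2\mathbf p+\bar\chi(\mathbf p\cdot\mathbf p)\mathbf p^*\right].$$

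In the stack, $\mathbf G(\mathbf p)=\mathbf p/(\varepsilon+\eta\varepsilon_1)$.

Ampère's law gives $\mathbf D=(-i\partial_zh,\,i\partial_xh)$. Since $\mathbf G$ commutes with rotations and phase changes, $\mathbf E=(-iG_z(\nabla h),\,iG_x(\nabla h))$. Faraday's law then becomes

$$\nabla\cdot\mathbf G(\nabla h)+h=0, \tag{2}$$

with $h$ and $G_x$ continuous at the interfaces. This is the full TM Maxwell problem. In the Kerr medium it conserves power and transverse momentum:

$$\partial_xS_x+\partial_zS_z=0,\qquad \partial_xT_{xx}+\partial_zT_{xz}=0, \tag{3}$$

$$\mathbf S=\mathrm{Im}(h^*\mathbf G),\qquad T_{xx}=2\,\mathrm{Re}(G_x^*\partial_xh)-W+|h|^2,\qquad T_{xz}=2\,\mathrm{Re}(G_z^*\partial_xh).$$

We assume that the linear structure at $\eta=0$ guides a mode $\phi(x)e^{i\beta z}$, with $\beta>\sqrt{\varepsilon_K}$. This is the SPP. We take $\phi$ real and equal to $e^{-\kappa x}$ for $x>0$, and define

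$$\kappa=\sqrt{\beta^2-\varepsilon_K},\qquad \kappa_m=\sqrt{\beta^2-\varepsilon_m},\qquad J=\frac{2\kappa}{\varepsilon_K},\qquad P_p=\beta\int_{\mathbb R}\frac{\phi^2}{\varepsilon}\,dx .$$

The soliton is launched at $x=a_0$, and we set

$$\eta=e^{-2\kappa a_0/3},\qquad Z=\eta z. \tag{4}$$

This choice is motivated by the usual balance at a nonlinear resonance [14]. A plasmon of amplitude $\eta^{1/2}$ takes a power of order $\eta$ from the soliton and detunes it by that amount. The soliton tail $e^{-\kappa a_0}=\eta^{3/2}$ builds up this amplitude over the dephasing length $1/\eta$.

We treat $x$ as the evolution variable. Write $h=ue^{i\beta z}$, $G_x=ge^{i\beta z}$, $V=(u,g)$ and $\mathcal D=i\beta+\eta\partial_Z$. The relation $G_x(p_x,p_z)=g$ can be solved analytically for $p_x=F(g,p_z)$, by strict convexity in the Kerr medium and trivially in the stack. Let $K(g,p_z)$ be the corresponding value of $G_z$. Equation (2) is equivalent to

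$$\partial_xu=F(g,\mathcal Du),\qquad \partial_xg=-\mathcal D K(g,\mathcal Du)-u. \tag{5}$$

Its linear part at $\eta=0$ is $\partial_xV=\mathsf BV$, where $\mathsf BV=(\varepsilon g,\,(\beta^2/\varepsilon-1)u)$. The SPP is the solution $\Phi=(\phi,\psi)$, with $\psi=\phi'/\varepsilon$. For $x>0$ we define the tail amplitudes $t_\pm$ of any field by

$$V=\eta^{1/2}t_-\Phi_-+\eta^{3/2}t_+\Phi_+,\qquad \Phi_\pm=(1,\pm\kappa/\varepsilon_K)e^{\pm\kappa x}. \tag{6}$$

Both terms carry the factor $\eta$ at $x_*=a_0/3$, where we shall match the two components.

Let $\mathbf Q$ be the pair $(u,g)$ of the exact soliton with propagation constant $\beta$. Our *ansatz* has parameters $\sigma(Z)=(A,\theta,\xi)$, with $A$ complex and $\theta,\xi$ real:

$$V_\sigma=\eta^{1/2}A\,\Phi(x)+\mathbf 1_{x>0}\,e^{i\theta}\mathbf Q(s),\qquad s=x-a_0-\xi. \tag{7}$$

Its local size is

$$\varrho(x)=\begin{cases}\eta^{1/2}e^{\kappa_mx},&x\le0,\\ \eta^{1/2}e^{-\kappa x}+e^{-\kappa|x-a_0|},&x>0.\end{cases}$$

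We work in the rectangle $|x|\le X=Na_0$, $0\le Z\le L$, for any fixed $N\ge2$ and $L>0$. Dots denote $Z$ derivatives. The symbol $\tilde O(f)$ denotes a quantity bounded by $c\,a_0^{\,c}f$, with $c$ independent of $a_0$, $x$ and $Z$. These prefactors are logarithmic in $\eta$.

Two conventions apply in Secs. III, IV and V B.

- **Analytic parameters.** We regard the real and imaginary parts of all unknowns as separate variables and continue them to complex values. Conjugation, Re and Im are continued accordingly. The parameters $\sigma$ range over a small fixed ball around an analytic $\sigma_0$, in the space of bounded holomorphic functions near $[0,L]$. By Cauchy's estimate, a derivative costs a constant factor on a smaller neighborhood. The number of such reductions does not depend on $\eta$, and we do not display them.
- **Finite iteration.** Let $\mathcal T(w)=w_0+\mathcal T_1(w)$, where $\mathcal T_1$ is holomorphic and $\tilde O(\eta)$ in a ball of fixed radius around $w_0$, possibly after such a reduction. By Cauchy's estimate along complex lines, its Lipschitz constant in a smaller ball is also $\tilde O(\eta)$. The iterates $w_{j+1}=\mathcal T(w_j)$ therefore satisfy
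$$w_j-w_0=\tilde O(\eta),\qquad w_{j+1}-w_j=\tilde O(\eta^{j+1}). \tag{8}$$
We stop after $M$ steps, where $M\ge4$ is fixed but arbitrary.

## III. Balance equations for the soliton

We first recall the vector soliton $h=Q(x;k)e^{ikz}$ [6]. For real $Q$, regard $W$ as a function of $(Q',kQ)$, with partial derivatives $W_1$ and $W_2$. Equation (2) and its first integral for decaying fields are

$$(W_1)'-kW_2+2Q=0,\qquad Q'W_1-W+Q^2=0. \tag{9}$$

By convexity, $Q'W_1-W$ increases without bound with $|Q'|$. Moreover, $W(0,t)=\varepsilon_Ke^2+\frac32\gamma e^4$ when $t=\varepsilon_Ke+\gamma e^3$, so $W(0,t)/t^2$ decreases strictly from $1/\varepsilon_K$ to zero. For $k^2>\varepsilon_K$, the function $Q^2-W(0,kQ)$ is thus negative up to a single simple positive zero.

Equation (9) consequently defines an even positive soliton, analytic in $x$ and $k$. By the analytic stable manifold theorem, its tail is $e^{-\kappa(k)|x|}$ times an analytic function of $e^{-2\kappa(k)|x|}$ and $k$, where $\kappa(k)^2=k^2-\varepsilon_K$. At $k=\beta$ we write

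$$Q=c_se^{-\kappa|x|}\left[1+O(e^{-2\kappa|x|})\right],\qquad C(Z)\equiv c_se^{i\theta-\kappa\xi}.$$

The soliton's action, power and mass are

$$I=\int(W-Q^2)\,dx,\qquad P=\frac12\int QW_2\,dx=\frac12\frac{dI}{dk},\qquad m=2kP-I. \tag{10}$$

The two relations (9), the first multiplied by $Q$ and integrated, give $m=2\int U\,dx>0$. Unless stated otherwise, $P$, $P'=dP/dk$ and $m$ are evaluated at $k=\beta$.

Rotating the soliton by an angle $\vartheta$, with $\tau=\tan\vartheta$, gives the exact solution $h=e^{ikz}u(x-\tau z)$, where

$$u(s)=Q(s\cos\vartheta;\,k\cos\vartheta)\,e^{iks\sin\vartheta\cos\vartheta}.$$

We call its pair $\mathbf Q(s;k,\tau)$. In the soliton's own frame, both the power flux and the stress tensor have only a longitudinal component. Hence

$$\int S_z\,dx=P(k\cos\vartheta),\qquad \int T_{xz}\,dx=m(k\cos\vartheta)\sin\vartheta. \tag{11}$$

We now solve Eq. (5) on $x_*\le x\le X$, for arbitrary $\theta$ and $\xi$, in the form

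$$V^R=e^{i\theta}\left[\mathbf Q(s;\beta+\eta\dot\theta,\eta\dot\xi)+\eta^2w(s,Z)\right]. \tag{12}$$

Functions of $s$ are taken holomorphic in a thin strip around the relevant interval, where $\eta e^{-\kappa s}=O(1)$. Inside the bracket, $\mathcal D$ acts as $i(\beta+\eta\dot\theta)-\eta\dot\xi\partial_s+\eta\partial_Z$. The first term of Eq. (12) fails to be exact only because $k$ and $\tau$ depend on $Z$, which is an effect of order $\eta^2$. Therefore

$$\partial_sw=\mathsf B_s(s)w+f_0+f_1[w],\qquad f_0=\tilde O(e^{-\kappa|s|}). \tag{13}$$

Here $\mathsf B_s=\mathsf B+O(e^{-2\kappa|s|})$ is the real-linear operator obtained by linearizing Eq. (5) about $\mathbf Q$ at $\eta=0$.

If $w=\tilde O(e^{-\kappa s})$, then $f_1[w]=\tilde O(\eta e^{-\kappa s})$. Indeed, every term of $f_1$ linear in $w$ carries a factor $\tilde O(\eta)$. The nonlinearity is odd, so the remaining terms are bounded by

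$$\tilde O\left(\eta^2e^{-\kappa|s|}e^{-2\kappa s}+\eta^4e^{-3\kappa s}\right)=\tilde O(\eta^2e^{-\kappa s}).$$

By Gronwall's inequality, the propagator of $\mathsf B_s$ is $O(e^{\kappa|s-s'|})$. Integrating Eq. (13) from zero data at the right end thus preserves the weight $e^{-\kappa s}$, up to a factor $O(a_0)$. The iteration (8) yields $w=\tilde O(e^{-\kappa s})$, holomorphic in $\sigma$, such that $V^R$ solves Eq. (5) up to $\tilde O(\eta^M)$.

Next we determine the tail amplitudes. For $x_*\le x\le2x_*$ we have $V^R=\tilde O(\eta^{3/2}e^{\kappa x})$ and $|V^R|^2=\tilde O(\eta)$. Hence $\partial_xV^R-\mathsf BV^R=\tilde O(\eta^{5/2}e^{\kappa x})$, that is,

$$\partial_xt_+=\tilde O(\eta),\qquad \partial_xt_-=\tilde O(\eta^2e^{2\kappa x}).$$

At $x=2x_*$, Eq. (12) gives $t_+=C+\tilde O(\eta)$. Denoting the amplitudes at $x_*$ by $t^R_\pm$, we conclude that

$$t_+^R=C+\tilde O(\eta),\qquad V^R=\eta^{1/2}t_-^R\Phi_-+e^{i\theta}\mathbf Q(s)+\tilde O(\eta\varrho). \tag{14}$$

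For $x\ge2x_*$, the last estimate follows directly from Eq. (12).

The amplitude $t_-^R$ is fixed by the conservation laws, in the spirit of Ref. [10]. Substituting Eq. (6) in the fluxes at $x_*$ gives

$$S_x=-\eta^2J\,\mathrm{Im}(t_+^*t_-),\qquad T_{xx}=-2\kappa\eta^2J\,\mathrm{Re}(t_+^*t_-)+\tilde O(\eta^3). \tag{15}$$

Both fluxes are $\tilde O(\eta^3)$ at $x=X$. The remainder $\eta^2w$ changes $S_z$ and $T_{xz}$ by $\tilde O(\eta^2)$ pointwise, and the omitted soliton tails contribute $\tilde O(\eta^2)$ to their integrals. By Eq. (11),

$$\int_{x_*}^XS_z\,dx=P+\eta P'\dot\theta+\tilde O(\eta^2),\qquad \int_{x_*}^XT_{xz}\,dx=\eta m\dot\xi+\tilde O(\eta^2). \tag{16}$$

The laws (3) hold for $V^R$ up to $\tilde O(\eta^M)$. Integrating them from $x_*$ to $X$, we obtain

$$JC^*t_-^R=-\frac{m}{2\kappa}\ddot\xi-iP'\ddot\theta+\tilde O(\eta). \tag{17}$$

## IV. Balance equation for the nonlinear plasmon

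On $-X\le x\le x_*$ we write, for arbitrary $A$,

$$V^L=\eta^{1/2}A\Phi+\eta^{3/2}w,\qquad \partial_xw=\mathsf Bw+f_0+f_1[w]. \tag{18}$$

Expanding Eq. (5) gives the source

$$f_0=(f_u,f_g)=\left(\varepsilon_1A\psi-\varepsilon G_{3x},\ \ -\frac{2i\beta\dot A\phi}{\varepsilon}-\frac{\beta^2\varepsilon_1A\phi}{\varepsilon^2}-i\beta G_{3z}\right),$$

where $\mathbf G_3$ is evaluated at $A(\phi',i\beta\phi)$ and vanishes in the stack.

Let $\varrho_L=e^{\kappa_mx}$ for $x<0$ and $\varrho_L=e^{\kappa x}$ for $x>0$. If $w=\tilde O(\varrho_L)$, then $|V^L|^2=\tilde O(\eta)$. Each term of $f_1$ carries an extra factor $\eta$ or $|V^L|^2$, so $f_1=\tilde O(\eta\varrho_L)$. The propagator of $\mathsf B$ from $x'$ to $x\ge x'$ is $O(\varrho_L(x)/\varrho_L(x'))$.

We integrate from zero data at $-X$ and apply the iteration (8). This gives a field $V^L$ that solves Eq. (5) up to $\tilde O(\eta^M)$ and satisfies all interface conditions. It has $w=w_0+\tilde O(\eta\varrho_L)$, where $w_0$ is the response to $f_0$.

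The growing part of $w_0=(w_u,w_g)$ follows from the reciprocity identity

$$\partial_x(\phi w_g-\psi w_u)=\phi f_g-\psi f_u. \tag{19}$$

The bracket on the left vanishes for $\Phi_-$ and equals $J$ for $\Phi_+$. The integral of the right-hand side over the real line is $Jt$, where

$$Jt=-\left(2iP_p\dot A+\Lambda A+\Gamma|A|^2A\right), \tag{20}$$

$$\Lambda=\int_{-\infty}^0\frac{\varepsilon_1}{\varepsilon^2}\left(\phi'^2+\beta^2\phi^2\right)dx,\qquad \Gamma=\frac{\chi(\beta^2+\kappa^2)^2+\bar\chi\varepsilon_K^2}{4\kappa\varepsilon_K^4}.$$

Since $f_0=O(e^{-\kappa x})$ for $x>0$, we have $w_0=t\Phi_++\tilde O(e^{-\kappa x})$ on $0<x\le x_*$. Consequently,

$$V^L=\eta^{1/2}A\Phi+\mathbf 1_{x>0}\,\eta^{3/2}t\,\Phi_++\tilde O(\eta\varrho),\qquad t_-^L=A+\tilde O(\eta),\qquad t_+^L=t+\tilde O(\eta). \tag{21}$$

## V. Equations for the soliplasmon state

### A. The resonator model

Equating the leading tail amplitudes on the two sides of $x_*$ gives

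$$\begin{aligned}2iP_p\dot A+\Lambda A+\Gamma|A|^2A&=-JC,\\ P'\ddot\theta&=-J\,\mathrm{Im}(AC^*),\\ m\ddot\xi&=-2\kappa J\,\mathrm{Re}(AC^*),\end{aligned}\qquad\qquad C=c_se^{i\theta-\kappa\xi}. \tag{22}$$

All coefficients are determined by the linear mode and by the quadrature (9). Our main result is the following.

**Theorem.** *Suppose that $P_p\ne0$ and $P'\neq0$. Fix $N\ge2$, and let $\sigma=(A,\theta,\xi)$ be smooth on $[0,L]$. The following statements are equivalent.*

*(i) The parameters $\sigma$ solve Eqs. (22).*

*(ii) For all sufficiently large $a_0$, Maxwell's equation (2) has an exact solution in the rectangle $|x|\le Na_0$, $0\le z\le L/\eta$, such that*

$$\partial_Z^j(V-V_\sigma)=\tilde O\big(\eta\varrho(x)\big),\qquad j=0,1,2. \tag{23}$$

The estimate is pointwise and relative to the local size $\varrho$. It therefore resolves the weak plasmon and the tails as well as the soliton core. The condition $P'\ne0$ holds for weakly nonparaxial solitons (Sec. VI B) and, by analyticity, for all $\beta$ outside a discrete set.

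### B. Construction of the exact field

Let $\sigma_0$ solve Eqs. (22). It is analytic, so Secs. III and IV apply. By Eqs. (14), (17), (20) and (21),

$$\begin{aligned}J(t_+^R-t_+^L)&=2iP_p\dot A+\Lambda A+\Gamma|A|^2A+JC-\mathcal R_1(\sigma),\\ JC^*(t_-^L-t_-^R)&=\frac m{2\kappa}\ddot\xi+iP'\ddot\theta+JAC^*-\mathcal R_2(\sigma),\end{aligned}$$

where $\mathcal R_1$ and $\mathcal R_2$ are holomorphic in $\sigma$ and $\tilde O(\eta)$.

Define $\mathcal T(\sigma)$ as the solution of the model forced by $\mathcal R_{1,2}(\sigma)$, with the initial data of $\sigma_0$. By analytic dependence of ordinary differential equations on their forcing, $\mathcal T$ is holomorphic and $\mathcal T(\sigma)-\sigma_0=\tilde O(\eta)$. The iteration (8) gives $\sigma_M=\sigma_0+\tilde O(\eta)$, for which the mismatch is $\tilde O(\eta^M)$.

Joining $V^L$ and $V^R$ for these parameters produces a field $V_{\rm ap}$ whose residual and jump at $x_*$ are $\tilde O(\eta^M)$. By Eqs. (14) and (21), it satisfies Eq. (23). All these operations preserve the reality of the component variables for real $Z$.

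To remove the residual we use the abstract Cauchy–Kovalevskaya theorem of Nirenberg and Nishida [15], in the following form. Let $B_r$, $0<r<1$, be Banach spaces with $B_r\subset B_{r'}$ and $\|\cdot\|_{r'}\le\|\cdot\|_r$ for $r'<r$. Suppose that $\mathcal G(d,x)$ is continuous into $B_{r'}$ for $d$ in the unit ball of $B_r$, and that

$$\|\mathcal G(d,x)-\mathcal G(\tilde d,x)\|_{r'}\le\frac{c_1\|d-\tilde d\|_r}{r-r'},\qquad \|\mathcal G(0,x)\|_r\le\frac{c_2}{1-r}.$$

Then $\partial_xd=\mathcal G(d,x)$, $d(x_0)=0$, has a unique solution in the unit ball of $B_r$ for $|x-x_0|<\lambda(1-r)$. The constant $\lambda>0$ depends only on $c_1$ and $c_2$.

We add the unknown $p=\mathcal Du$ and return to the variable $z$, so that $\mathcal D=i\beta+\partial_z$. Equation (5) becomes the first-order system

$$\partial_xu=F(g,p),\qquad \partial_xg=-\mathcal DK(g,p)-u,\qquad \partial_xp=\mathcal DF(g,p),$$

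which preserves $p-\mathcal Du$. We start it at $x=-X$ with the data of $V_{\rm ap}$ and follow the difference $d$ between the exact and approximate triples.

The field $V_{\rm ap}$ is holomorphic within any distance $O(a_0)$ of the real $z$ interval. There its values lie within $o(1)$ of a fixed real compact set, near which $F$ and $K$ are holomorphic.

Suppose that at $x_j$ both $d$ and the residual are bounded by a small $\delta_j$, on a $z$ neighborhood of width $R_j>1$. Apply the cited theorem to $[d-d(x_j)]/\delta_j$, taking for $B_r$ the bounded holomorphic functions on the neighborhood of width $R_j-1+r$. Cauchy's estimate gives its hypotheses, with $c_1,c_2$ independent of $\eta$, $j$ and $M$. The solution therefore advances a fixed distance in $x$, while the bound at most doubles and the width decreases by at most one.

We restart at each interface and at $x_*$, where the small jump is added to $d$. The point $x=X$ is reached in $O(a_0)$ steps, so an initial width $O(a_0)$ suffices. The total amplification is $2^{O(a_0)}\le\eta^{-c_3}$, with $c_3$ independent of $M$. Thus

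$$\partial_Z^jd=\tilde O(\eta^{M-c_3-j}).$$

Since $\varrho$ is bounded below by a fixed power of $\eta$ in the rectangle, a sufficiently large $M$ gives Eq. (23). By uniqueness, the component variables are real for real $z$. This proves that (i) implies (ii).

### C. Necessity of the model

Now assume (ii). Equation (23) gives $t_-=A+\tilde O(\eta)$ and $t_+=C+\tilde O(\eta)$ at $x_*$.

For $x\le x_*$, the exact field has the form (18), with $w$ and its first two $Z$ derivatives $\tilde O(\varrho_L)$. The identity (19) then holds for $w$ up to $\tilde O(\eta)$. Integrating it from $-X$ to $x_*$ gives $t=C+\tilde O(\eta)$. Letting $\eta\to0$, we obtain the first of Eqs. (22).

For $x\ge x_*$, put

$$d=e^{-i\theta}V-\mathbf Q(s;\beta+\eta\dot\theta,\eta\dot\xi).$$

This field and its first two $Z$ derivatives at fixed $x$ are $\tilde O(\eta e^{-\kappa|s|}+\eta^2e^{-\kappa s})$. The estimates used for Eq. (13) then give

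$$\partial_xd-\mathsf B_sd=\tilde O(\eta^2e^{-\kappa s}).$$

The homogeneous equation has the two decaying solutions $i\mathbf Q$ and $\mathbf Q'$. Because $\mathsf B_s-\mathsf B$ is integrable, it has two further solutions that behave as $e^{\kappa s}$ at $+\infty$ and are $O(e^{\kappa|s|})$ everywhere. We integrate from $x=X$, where $d=\tilde O(\eta e^{-\kappa s})$, and find

$$d=d_1\,i\mathbf Q+d_2\,\mathbf Q'+\tilde O(\eta^2e^{\kappa|s|}),\qquad d_1,d_2=\tilde O(\eta)\ \text{real}.$$

The first two terms are a phase shift and a translation, which leave the soliton's integrals of $S_z$ and $T_{xz}$ unchanged to first order. The linear contribution of the last term is $\tilde O(\eta^2)$. So are the contributions quadratic in $d$ and those containing $\eta\partial_Zd$.

Equations (15) and (16) therefore hold for the exact field. Integrating the laws (3) over $[x_*,X]\times[0,Z]$ and letting $\eta\to0$ gives the last two of Eqs. (22) in integrated form. This completes the proof. ∎

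## VI. Cases of interest

Three consequences of Eqs. (22) hold for every structure.

- **The position cannot be frozen.** The force on the soliton is of the same order as the power exchange.
- **The coupling is reciprocal.** The single constant $J$ acts in both directions. For real $\Lambda$, the quantity $P'\dot\theta+P_p|A|^2$ is conserved.
- **There is no stationary state in this regime.** The conditions $\ddot\theta=\ddot\xi=0$ force $A=0$, which contradicts the first equation. The stationary plasmon-solitons of Ref. [7] must therefore lie outside this scaling.

In Ref. [3], the MK soliton is an undepleted source at leading order. The discrepancy can be traced to the overlap $\int f_s^3f_{\rm np}\,dx$ of the soliton and plasmon profiles, which is counted there as $O(e^{-2\kappa a_0})$. At resonance $f_{\rm np}\propto e^{-\kappa x}$, so this overlap is of order $e^{-\kappa a_0}$, like the coupling that was retained.

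From now on we take $\Lambda$ real, $P_p>0$ and $P'>0$, and define

$$b=\sqrt{\frac{2\kappa^2P_p}{m}}\,Ae^{-i\theta},\qquad n=|b|^2,\qquad v=\frac{\kappa\dot\xi}2,\qquad q=q_0e^{-\kappa\xi},\qquad q_0=\frac{\kappa Jc_s}{\sqrt{2mP_p}}.$$

The plasmon carries the power $\eta mn/(2\kappa^2)$, and the soliton has slope $2\eta v/\kappa$. Eliminating $\dot\theta$ by power conservation, we obtain

$$i\dot b+(\Delta+\alpha n)b+q=0,\qquad \dot v=-q\,\mathrm{Re}\,b,\qquad \dot q=-2vq, \tag{24}$$

$$\alpha=\alpha_s+\alpha_p,\qquad \alpha_s=\frac{m}{2\kappa^2P'},\qquad \alpha_p=\frac{m\Gamma}{4\kappa^2P_p^2}. \tag{25}$$

The constant $\Delta=\Lambda/(2P_p)-\dot\theta-\alpha_sn$ is the detuning. It is positive when a soliton carrying all the power would be below resonance. Equations (24) conserve

$$\mathcal H=2v^2-\Delta n-\tfrac12\alpha n^2-2q\,\mathrm{Re}\,b .$$

We focus on parallel illumination, for which $b=v=\xi=0$ at $Z=0$ and $\mathcal H=0$. The limits $Z\to\infty$ below describe the Maxwell fields in the sense that $a_0\to\infty$ is taken first.

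### A. Recoil of the soliton in an MDK structure

For an MDK structure, $\phi$ is the exact mode of the three linear media, and no restriction on the spacer thickness is needed. The following argument holds for every $\alpha>0$.

The function $f=q^{-1/2}$ satisfies $\dot f=vf$. Using $\mathcal H=0$, we find

$$\ddot f=\tfrac14\left(2\Delta n+\alpha n^2\right)f .$$

Let $\Delta\ge0$. Since $n>0$ for small $Z>0$, the function $f$ is convex and grows at least linearly. Hence the solution exists for all $Z>0$, the soliton recedes monotonically, and $q=O(Z^{-2})$.

The bounds $\big|d|b|/dZ\big|\le q$ and $|\dot v|\le q|b|$ show that $n$ and $v$ have limits. They obey the recoil law

$$4v_\infty^2=2\Delta n_\infty+\alpha n_\infty^2. \tag{26}$$

Both limits are positive. Otherwise both would vanish, and the same bounds would give $b=O(Z^{-1})$ and $v=O(Z^{-2})$. Then $f$ would be bounded, a contradiction.

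The soliton is therefore expelled and leaves power permanently in the plasmon. At $\Delta=0$, Eqs. (24) are invariant under the scaling $(b,v,q,Z)\to(\ell^{1/2}b,\ell v,\ell^{3/2}q,Z/\ell)$. Thus $n_\infty=c(\alpha)q_0^{2/3}$, where $c(\alpha)$ depends only on $\alpha$. The transferred power and the final slope are

$$\delta P=c(\alpha)\frac{m}{2\kappa^2}\left(q_0e^{-\kappa a_0}\right)^{2/3},\qquad \frac{da}{dz}=\frac{2\kappa\sqrt\alpha}{m}\,\delta P, \tag{27}$$

where $a=a_0+\xi$ is the soliton position.

### B. Closed-form dynamics in an MK structure

For an MK interface with $\varepsilon_m<-\varepsilon_K$,

$$\nu\equiv\frac{\kappa^2}{\varepsilon_K}=\frac{\varepsilon_K}{|\varepsilon_m|-\varepsilon_K},\qquad P_p=\frac{\beta}{2\kappa\varepsilon_K}\left(1-\frac{\varepsilon_K^2}{\varepsilon_m^2}\right).$$

The parameter $\nu$ is small for a good metal. To expand $\alpha$, we rescale so that $\varepsilon_K=\gamma=1$ and $\kappa^2=\nu$. The soliton is then a regular perturbation, analytic in $\kappa^2$, of $\sqrt2\,\kappa\,\mathrm{sech}\,\kappa x$. Thus $I=\frac83\kappa^3[1+c_0\kappa^2+O(\kappa^4)]$ for some constant $c_0$. Equations (10) and (25) give $P'>0$ and

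$$\alpha_s=1-\frac{4+10c_0}{3}\nu+O(\nu^2),\qquad \alpha_p=2+\left(\frac{8\chi}{\gamma}+\frac{10c_0-2}{3}\right)\nu+O(\nu^2).$$

The constant $c_0$ cancels in the sum:

$$\alpha=3+\left(\frac{8\chi}\gamma-2\right)\nu+O(\nu^2). \tag{28}$$

Since $\chi\ge\gamma/2$, the bare interface has $\alpha$ slightly above 3. A linear spacer of permittivity $\varepsilon_K$ and thickness $d$ multiplies $P_p$ by $e^{2\kappa d}$, and hence $\alpha_p$ by $e^{-4\kappa d}$. For small $\nu$ there is thus a unique thickness for which $\alpha=3$ exactly:

$$\kappa d=\left(\frac\chi\gamma-\frac14\right)\nu+O(\nu^2).$$

The solution below applies to this structure. It also applies to the bare interface, with relative error $O(\nu)$ on bounded intervals of $\kappa^2Z/\beta$.

The value $\alpha=3$ is special because, as $\nu\to0$, the MK problem formally becomes the NLS equation with a Robin boundary condition. That problem is integrable [16] and has known boundary-bound multisolitons [17]. We solve Eqs. (24) directly, using a function analogous to the tau function of the open Toda chain.

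Set $\zeta=2v+i(n+\Delta)$, $\Omega=qb$ and $R=q-i\zeta b$. For $\alpha=3$, Eqs. (24) give

$$\dot\zeta=-2\Omega^*,\qquad \dot\Omega^*=-(\zeta+2in)\Omega^*-iq^2,\qquad \dot R=i(\Delta+3n)R .$$

Thus $|R|$ is a second conserved quantity. Define $\Psi$ by $\dot\Psi=\zeta\Psi$ and $\Psi(0)=1$. Then

$$\ddot\Psi/\Psi=\zeta^2-2\Omega^*,\qquad \dddot\Psi/\Psi=\zeta^3-4\zeta\Omega^*+4in\Omega^*+2iq^2 .$$

We eliminate $q^2$ and $\mathrm{Re}\,\Omega$ with the identities

$$q^2=|R|^2-|\zeta|^2n+i\zeta\Omega-i\zeta^*\Omega^*,\qquad \zeta^2-2i\Delta\zeta-2in\zeta^*-4\,\mathrm{Re}\,\Omega=\Delta^2+2\mathcal H .$$

The result is a linear equation with constant coefficients:

$$\dddot\Psi-2i\Delta\ddot\Psi-(\Delta^2+2\mathcal H)\dot\Psi-2i|R|^2\Psi=0. \tag{29}$$

The solution of Eqs. (24) can break down only at a real zero $Z_0$ of $\Psi$. At a zero of order $j$, the quantity $n$ would stay bounded, while $q\sim|Z-Z_0|^{-j}$, $|v|\sim|Z-Z_0|^{-1}$ and $|\dot v|\sim|Z-Z_0|^{-2}$. Conservation of $|R|$ requires $j\le1$, whereas $|\dot v|\le q|b|$ requires $j\ge2$. Hence all solutions are global.

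For parallel illumination, $|R|=q_0$, $\dot\Psi(0)=i\Delta$ and $\ddot\Psi(0)=-\Delta^2$. We obtain

$$\Psi=\sum_{j=1}^3r_je^{i\lambda_jZ},\qquad \lambda_j(\lambda_j-\Delta)^2=-2q_0^2,\qquad r_j=\frac{\lambda_j}{3\lambda_j-\Delta}, \tag{30}$$

$$\xi=\kappa^{-1}\ln|\Psi|,\qquad n=\mathrm{Im}(\dot\Psi/\Psi)-\Delta .$$

The roots are simple except at

$$\Delta_c=-\left(27q_0^2/2\right)^{1/3}, \tag{31}$$

which separates two regimes.

- **Escape, $\Delta>\Delta_c$.** One root $\lambda_1$ is real, and the other two have real part $\Delta-\lambda_1/2$. The growing exponential dominates $\Psi$, so the soliton escapes and $n\to-\lambda_1/2$. The power left in the plasmon is given by the only real root of
$$n_\infty(2n_\infty+\Delta)^2=q_0^2. \tag{32}$$
- **Trapping, $\Delta<\Delta_c$.** The roots are real, with $\lambda_1<\Delta<\lambda_2<\Delta/3<\lambda_3<0$. Hence $0<r_1<\frac12<r_2$ and $r_3<0$. Since $\sum r_j=1$, the triangle inequality gives
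$$0<1-2r_1\le e^{\kappa\xi}\le1-2r_3\qquad\text{for all }Z .$$
The soliton stays within a bounded range of distances and exchanges power quasi-periodically with the plasmon. This is a breathing soliplasmon.

These laws take a simple form for a good metal with $\Lambda=0$. Up to relative corrections $O(\nu)$, we have $q_0=2(\kappa^2/\beta)^{3/2}$, $m=2\beta P$ and $P'=\beta P/\kappa^2$. Launch a soliton of power $P(1+\eta\mu_0)$. It is trapped if $\mu_0>54^{1/3}$. If $\mu_0<54^{1/3}$, it escapes and leaves the power $\eta\mu P$ in the plasmon, where

$$\mu(2\mu-\mu_0)^2=4 .$$

At exact resonance $\mu=1$, so that

$$\frac{\delta P}{P}=e^{-2\kappa a_0/3},\qquad \frac{da}{dz}=\sqrt3\,\frac\kappa\beta\,e^{-2\kappa a_0/3}. \tag{33}$$

## VII. Conclusions

We have proved that Eqs. (22) are the reduced equations of a weakly coupled soliplasmon at resonance, for the full vector Maxwell problem. Every solution of the model is followed by exact fields with the pointwise accuracy (23), and no other parameter evolution has this property. The variational picture of Refs. [1–3] survives in that the soliton tail drives the plasmon. However, the soliton recoils and loses power at the same order. The fixed-position $0$- and $\pi$-states are replaced by escaping beams and, in the solvable case, by breathing bound states beyond a sharp threshold.

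The theorem concerns planar TM fields whose detuning and loss rate are at most of order $\eta$. It is asymptotic in $a_0$, and we have not evaluated its constants. The long-distance laws of Sec. VI assume a lossless stack.

The exact fields are constructed in a rectangle and not in the whole plane. Its width $Na_0$ can be any multiple of the launch distance, so the field at its lateral sides can be made smaller than any prescribed power of $\eta$. We make no claim about an initial-value problem in $z$, which is ill posed for Eq. (2).
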